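# A short proof of the decay-error estimates for mildly degenerate Kirchhoff equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghisi and Gobbino proved that, for suitable data, the solution of $\varepsilon u''+u'+|A^{1/2}u|^{2\gamma}Au=0$ differs from its parabolic limit by a term of order $\varepsilon$ that decays faster than either solution. We derive their full theorem from one linear energy inequality, without using any previously known decay or error estimate. The proof covers every $\gamma>0$, instead of $\gamma\ge1$. We also show that the logarithmic factor in the theorem cannot be removed.

## 1. Introduction

Let $A$ be a nonnegative self-adjoint operator on a real Hilbert space $H$ with norm $|\cdot|$, and write $\|v\|=|A^{1/2}v|$. For $\gamma>0$ we compare the solutions of

$$\varepsilon u_\varepsilon''+u_\varepsilon'+\|u_\varepsilon\|^{2\gamma}Au_\varepsilon=0,\qquad u_\varepsilon(0)=u_0,\quad u_\varepsilon'(0)=u_1, \tag{1}$$

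$$u'+\|u\|^{2\gamma}Au=0,\qquad u(0)=u_0. \tag{2}$$

The data $(u_0,u_1)\in D(A)\times D(A^{1/2})$ satisfy the $(\nu,\delta_0)$-assumption of [1], which can be stated as follows.

**(H)** There are numbers $\nu>0$, $\delta_0>1$, $a>0$, $a_1\in\mathbb R$ and a unit vector $\phi$ with $A\phi=\nu^2\phi$, such that $u_0-a\phi$ and $u_1-a_1\phi$ lie in the spectral subspace $H_+$ of $A$ for $[\delta_0\nu^2,\infty)$.

We may replace $H$ by $\mathbb R\phi\oplus H_+$, where $A$ is coercive. Indeed, $A$ is bounded on the orthogonal complement of this space. The component of a solution in that complement solves a linear homogeneous ODE with zero data, so it vanishes.

The only result on (1) that we quote is the existence of the solution. If $A$ is coercive, $\gamma>0$, and $(u_0,u_1)\in D(A)\times D(A^{1/2})$ with $u_0\neq0$, then for all small $\varepsilon>0$ problem (1) has a unique solution

$$u_\varepsilon\in C^2([0,\infty);H)\cap C^1([0,\infty);D(A^{1/2}))\cap C([0,\infty);D(A)).$$

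For $\gamma\geq1$ this is due to Nishihara and Yamada [2]. For all $\gamma>0$ see [3, Theorem 2.1].

Following Lions [4], put

$$w_0=u_1+\|u_0\|^{2\gamma}Au_0,\qquad \rho=u_\varepsilon-u,\qquad r=\rho-\varepsilon(1-e^{-t/\varepsilon})w_0 .$$

Finally, set

$$\delta=\min\{\delta_0,2\gamma+1\},\qquad \eta=\frac{\delta}{\gamma},\qquad 
\lambda(t)=\begin{cases}1&\text{if }\delta<2\gamma+1,\\ \log(e+t)&\text{if }\delta=2\gamma+1.\end{cases}$$

**Theorem 1.** *Let $\gamma>0$ and assume (H). In each case below there are $\varepsilon_1>0$ and $C$ such that the estimates hold for all $\varepsilon\in(0,\varepsilon_1)$ and $t\ge0$.*

*(a) If $(u_0,u_1)\in D(A^{3/2})\times D(A^{1/2})$, then*

$$|\rho(t)|^2+\|\rho(t)\|^2+\varepsilon(1+t)|r'(t)|^2\le C\varepsilon^2\frac{\lambda^2(t)}{(1+t)^{\eta}},$$

$$\int_0^t(1+s)^{2\eta}\Big((1+s)|r'(s)|^2+\frac{\|\rho(s)\|^2}{1+s}\Big)ds\le C\varepsilon^2(1+t)^{\eta}\lambda^2(t).$$

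*(b) If $(u_0,u_1)\in D(A^{2})\times D(A)$, then*

$$|A\rho(t)|^2+(1+t)^2|r'(t)|^2\le C\varepsilon^2\frac{\lambda^2(t)}{(1+t)^{\eta}},$$

$$\int_0^t(1+s)^{2\eta}\Big((1+s)\|r'(s)\|^2+\frac{|A\rho(s)|^2}{1+s}\Big)ds\le C\varepsilon^2(1+t)^{\eta}\lambda^2(t).$$

**Theorem 2.** *In the setting of Theorem 1(a), suppose that $\delta_0\ge2\gamma+1$. Then for every sufficiently small $\varepsilon>0$,*

$$\lim_{t\to\infty}\frac{t^{\eta/2}}{\log t}\,\langle\rho(t),\phi\rangle=-\,\varepsilon\,\frac{2\gamma+1}{(2\gamma)^{2+1/(2\gamma)}\,\nu^{1+1/\gamma}} .$$

*In particular, the factor $\log(e+t)$ is necessary for all such data.*

### Previous results

Decay-error estimates were obtained by Chill and Haraux [5] for linear equations, and by Hashimoto and Yamazaki [6] for nondegenerate Kirchhoff equations. For $\gamma\ge1$, Theorem 1 is the main result of Ghisi and Gobbino [1, Theorem 2.5]. Their sequel [7] treats a complementary class of data.

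To my knowledge, the proof in [1] is the only one in the literature. It rests on four earlier results about (1):

- two-sided decay estimates [8];
- global-in-time error estimates of order $\varepsilon$ [9];
- faster decay of the high frequencies [10];
- decay of the low frequencies of $u_\varepsilon''$ [10].

From these it estimates $|\rho|$, using two frequency splittings and a nonlinear comparison lemma. Three further weighted energies then give the remaining bounds.

### What is new

Sections 2–4 prove Theorem 1 without any of those four results, and without a separate estimate for $|\rho|$. The extension to $0<\gamma<1$ requires no additional argument and answers Open Problem 3 of [1]. Theorem 2 answers Open Problem 1 of [1].

The idea is as follows. Take $\nu=1$, and let $P$ be the orthogonal projection onto $\mathbb R\phi$. The solution $u$ aligns with $\phi$ as $t\to\infty$. At a nonzero multiple $v$ of $\phi$, the derivative of $v\mapsto\|v\|^{2\gamma}Av$ is $\|v\|^{2\gamma}L$, where

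$$L=A+2\gamma P\ \ge\ \min\{\delta_0,2\gamma+1\}=\delta .$$

Thus $\rho$ solves a linear damped wave equation with operator $L$, up to an integrable perturbation. One energy inequality converts the lower bound on $L$ into the exact decay rate.

The gain of $2\gamma$ on the lowest mode appears in [1, §3.3] as a cancellation between several terms. Here we build it into the operator. The energy $\|v\|^2+\varepsilon|v'|^2/b$ for a coefficient $b(t)$, and the continuity argument controlling $\varepsilon b'/b$, are classical for Kirchhoff equations [2, 3]. We shift the velocity in this energy by a multiple of the position, a familiar device for damped equations (see, for example, [11]).

## 2. Notation and the parabolic solution

From now on $(u_0,u_1)\in D(A^{3/2})\times D(A^{1/2})$. Replacing $A$ by $\nu^{-2}A$ and multiplying the solutions by $\nu^{1+1/\gamma}$, we may assume $\nu=1$. Then $A\phi=\phi$ and $A\ge\delta_0$ on $\phi^\perp$. Hence $|v|\le\|v\|$, and $L=A+2\gamma P$ commutes with $A$ and satisfies

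$$L\ge\delta,\qquad A\le L\le(2\gamma+1)A .$$

The constants in $\lesssim$, $\asymp$, $O(\cdot)$ and $C$ do not depend on $\varepsilon$, on $t$, or on the time interval considered. We always take $\varepsilon$ small. Put

$$T=1+t,\qquad \alpha=\frac1{2\gamma},\qquad \kappa=(\delta-1)\alpha\in(0,1],\qquad \sigma=\frac\kappa2 .$$

Inside integrals, $T$ is evaluated at the integration variable. Since $\kappa=1$ exactly when $\delta=2\gamma+1$, we have

$$\int_0^tT^{\kappa-2}\lesssim\lambda(t)\lesssim T^{\sigma}. \tag{3}$$

For a function $h\ge0$, write

$$[h]_t=\int_0^th+\Big(\int_0^tTh^2\Big)^{1/2}.$$

As in [12], the solution of (2) is $u(t)=e^{-\tau(t)A}u_0$, where $\tau'=\|e^{-\tau A}u_0\|^{2\gamma}$ and $\tau(0)=0$. This scalar problem has a unique global solution because its right side is continuous, positive and bounded. Set

$$c=\|u\|^{2\gamma},\qquad x=\langle u,\phi\rangle=ae^{-\tau},\qquad\text{so that}\quad x'=-cx .$$

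By the spectral theorem,

$$x\le\|u\|\le|Au|\le|A^{3/2}u|\lesssim x,\qquad |A^{3/2}(u-x\phi)|\lesssim x^\delta. \tag{4}$$

Therefore $(x^{-2\gamma})'=2\gamma cx^{-2\gamma}\asymp1$. Since also $c'=-2\gamma c^2|Au|^2/\|u\|^2$, we get

$$x\asymp T^{-\alpha},\qquad x^\delta\asymp xT^{-\kappa}\asymp T^{-\eta/2},\qquad c\asymp T^{-1},\qquad |c'|\lesssim T^{-2}. \tag{5}$$

For $t>0$ we have $u''=c^2A^2u-c'Au$, so $|u''|\lesssim T^{-2}|A^2u|$. The identity $(|A^{3/2}u|^2)'=-2c|A^2u|^2$ shows that $|A^2u|\in L^2(0,1)$. For $t\ge1$ we have $|A^2u|\lesssim x$, because $u(1)\in D(A^2)$. Thus $x^{-\delta}|u''|$ is square integrable on $(0,1)$ and is $O(T^{\kappa-2})$ for $t\ge1$. By (3), and since $2\kappa-3\le\kappa-2$,

$$\big[x^{-\delta}|u''|\big]_t\lesssim\lambda(t). \tag{6}$$

If $u_0\in D(A^2)$, the same argument works with one more factor $A^{1/2}$, and $|A^2u|\lesssim x$ holds for all $t$. In that case

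$$\big[x^{-\delta}\|u''\|\big]_t\lesssim\lambda(t),\qquad |u''|\lesssim T^{-2}x\lesssim T^{-1}x^\delta . \tag{7}$$

## 3. The energy inequality

**Lemma.** *Let $(M,\mu)$ be either $(A,1)$ or $(L,\delta)$. On an interval $I=[0,t_*]$, let $b$ be a positive $C^1$ function with*

$$\Big|\frac bc-1\Big|+\varepsilon\frac{|b'|}{b}\lesssim\varepsilon^{1/3}T^{-\sigma}. \tag{8}$$

*Let $v\in C^1(I;D(A^{1/2}))\cap C(I;D(A))$, $p\in C(I;H)\cap C^1((0,t_*];H)$ and $f\in C(I;D(A^{1/2}))$ satisfy*

$$v'=p+f,\qquad \varepsilon p'+p+bMv=g,\qquad |g|\lesssim T^{-1-\sigma}\|v\|+x^\mu h \tag{9}$$

*for some measurable $h\geq0$. If $\varepsilon$ is below a threshold independent of $t_*$, then on $I$*

$$
\begin{aligned}
&x^{-2\mu}\big(\|v\|^2+\varepsilon T|p|^2\big)+\int_0^tTx^{-2\mu}|p+\mu cv|^2\\
&\qquad\lesssim\ \|v(0)\|^2+\varepsilon|p(0)|^2+\Big(\int_0^tx^{-\mu}\|f\|\Big)^2+[h]_t^2 .
\end{aligned}
$$

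*Proof.* By (5) and (8), $b\asymp c\asymp T^{-1}$. Put

$$q=p+\mu cv,\qquad z=p+2\mu cv,\qquad F=\langle Mv,v\rangle+\frac\varepsilon b|z|^2 .$$

Then $F\asymp\|v\|^2+\varepsilon T|p|^2$ and $\langle p,z\rangle=|q|^2-\mu^2c^2|v|^2$. The equations become

$$v'=z-2\mu cv+f,\qquad \varepsilon z'=-p-bMv+g+2\mu\varepsilon(c'v+cp+cf).$$

When we differentiate $F$, the terms $\pm2\langle Mv,z\rangle$ cancel, and we find

$$
\begin{aligned}
F'+2\mu cF+\frac2b|q|^2
={}&2\mu c\Big(\frac cb\,\mu|v|^2-\langle Mv,v\rangle\Big)
+2\Big\langle Mv+2\mu\varepsilon\frac cb z,\,f\Big\rangle\\
&+\frac2b\langle R,z\rangle+\frac2b\langle g,z\rangle,
\end{aligned}
$$

where

$$R=2\mu\varepsilon(c'v+cp)+\varepsilon\Big(\mu c-\frac{b'}{2b}\Big)z .$$

We bound the four terms on the right in order.

1. Since $M\ge\mu$, the first term is at most $2\mu c\,|c/b-1|\,\langle Mv,v\rangle\le CT^{-1-\sigma}F$.

2. The second term is at most $C\|f\|\sqrt F$.

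3. We have $|p|+|z|\lesssim|q|+|v|/T$. By (5) and (8), $|R|\lesssim\varepsilon^{1/3}T^{-\sigma}(|q|+|v|/T)$. For small $\varepsilon$, the third term is therefore at most
$$C\varepsilon^{1/3}T^{1-\sigma}\big(|q|+|v|/T\big)^2\le\frac{|q|^2}{2b}+CT^{-1-\sigma}F .$$

4. Since $z=q+\mu cv$, the fourth term is at most
$$\frac{|q|^2}{2b}+C\big(T|g|^2+|g|\sqrt F\big).$$

Let $E=x^{-2\mu}F$, so that $E'=x^{-2\mu}(F'+2\mu cF)$. Adding the four bounds and inserting the estimate for $g$ from (9), we obtain

$$E'+\frac{x^{-2\mu}}b|q|^2\le CT^{-1-\sigma}E+C\big(x^{-\mu}\|f\|+h\big)\sqrt E+CTh^2 .$$

The integrating factor $\exp(-C\int_0^tT^{-1-\sigma})$ lies between two positive constants. Hence

$$\sup_{[0,t]}E+\int_0^tTx^{-2\mu}|q|^2\lesssim E(0)+\Big(\sup_{[0,t]}E\Big)^{1/2}\int_0^t\big(x^{-\mu}\|f\|+h\big)+\int_0^tTh^2 .$$

Young's inequality absorbs the supremum on the right. ∎

Twice below we apply the lemma to $A^{1/2}v$ and $A^{1/2}p$, where $(v,p)$ solves a system of the form (9). To justify this, apply it to $A^{1/2}\Pi_nv$ and $A^{1/2}\Pi_np$, where $\Pi_n$ is the spectral projection of $A$ for $[0,n]$. These functions have the required regularity, and $\Pi_n$ is a contraction commuting with $A$ and $L$. The resulting bound is uniform in $n$, and we let $n\to\infty$ by monotone convergence.

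## 4. Proof of Theorem 1

Let $b=\|u_\varepsilon\|^{2\gamma}$. For small $\varepsilon$, the inequality

$$\|\rho\|+\varepsilon\|u_\varepsilon'\|\le\varepsilon^{1/3}T^{-\sigma}x \tag{10}$$

is strict at $t=0$, and both sides are continuous. Let $I=[0,t_*]$ be any interval on which it holds.

**Step 1: linearization on $I$.** Since $x\le\|u\|$, inequality (10) gives

$$\Big|\frac{\|u_\varepsilon\|}{\|u\|}-1\Big|\le\varepsilon^{1/3}T^{-\sigma}\le\frac12 .$$

Also $|b'|/b\le2\gamma\|u_\varepsilon'\|/\|u_\varepsilon\|$. Thus (10) implies that $b$ satisfies (8).

By (4), (5) and (10), each of $u$, $Au$ and $u_\varepsilon$ equals $x\,(\phi+O(T^{-\sigma}))$ in the norm $\|\cdot\|$. Consequently

$$\|u_\varepsilon\|^2-\|u\|^2=\langle A^{1/2}\rho,A^{1/2}(u_\varepsilon+u)\rangle=2x\big(\langle\rho,\phi\rangle+O(T^{-\sigma}\|\rho\|)\big).$$

Every $\xi$ between $\|u\|^2$ and $\|u_\varepsilon\|^2$ satisfies $\xi=x^2(1+O(T^{-\sigma}))$ and $\xi\ge x^2/4$. Hence $b=x^{2\gamma}(1+O(T^{-\sigma}))$, and the mean value theorem for $\xi\mapsto\xi^\gamma$ gives

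$$b-c=2\gamma x^{2\gamma-1}\big(\langle\rho,\phi\rangle+O(T^{-\sigma}\|\rho\|)\big).$$

Multiply by $Au=x(\phi+O(T^{-\sigma}))$ and recall that $x^{2\gamma}\asymp T^{-1}$. We find that

$$N:=(b-c)Au-2\gamma bP\rho\qquad\text{satisfies}\qquad\|N\|\lesssim T^{-1-\sigma}\|\rho\|. \tag{11}$$

Since $bAu_\varepsilon-cAu=bL\rho+N$, equations (1) and (2) give

$$\rho'=r'+e^{-t/\varepsilon}w_0,\qquad \varepsilon r''+r'+bL\rho=-N-\varepsilon u'',\qquad \rho(0)=r'(0)=0 . \tag{12}$$

**Step 2: estimates on $I$.** Apply the lemma to (12), with

$$(M,\mu)=(L,\delta),\qquad (v,p)=(\rho,r'),\qquad f=e^{-t/\varepsilon}w_0,\qquad h=\varepsilon x^{-\delta}|u''| .$$

The hypothesis on $g$ follows from (11). Since $w_0\in D(A^{1/2})$ and $x^{-\delta}$ grows polynomially, $\int_0^\infty x^{-\delta}\|f\|\lesssim\varepsilon$. By (5) and (6), the conclusion is

$$T^\eta\big(\|\rho\|^2+\varepsilon T|r'|^2\big)+\int_0^tT^{\eta+1}|r'+\delta c\rho|^2\lesssim\varepsilon^2\lambda^2(t). \tag{13}$$

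Next apply the lemma to equation (1), with $(M,\mu)=(A,1)$, $(v,p)=(A^{1/2}u_\varepsilon,A^{1/2}u_\varepsilon')$, $f=g=0$ and $h=0$. This gives

$$\varepsilon T\|u_\varepsilon'\|^2\lesssim x^2 . \tag{14}$$

**Step 3: the estimates hold for all time.** By (13), (14), (3), (5) and $\sigma=\kappa/2\le1/2$, we have on $I$

$$\|\rho\|+\varepsilon\|u_\varepsilon'\|\lesssim\big(\varepsilon\lambda T^{-\kappa}+\varepsilon^{1/2}T^{-1/2}\big)x\lesssim\varepsilon^{1/2}T^{-\sigma}x .$$

The constant does not depend on $t_*$. So for $\varepsilon$ below a fixed threshold, (10) is strict on every interval $[0,t_*]$ on which it holds. By continuity, (10) holds for all $t\ge0$, and so do (11)–(14).

**Step 4: part (a).** The pointwise estimate is contained in (13), since $|\rho|\le\|\rho\|$. For the integral estimate, note that

$$T|r'|^2\lesssim T|r'+\delta c\rho|^2+\|\rho\|^2/T .$$

As $\lambda$ is nondecreasing, (13) yields

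$$
\begin{aligned}
\int_0^tT^{2\eta}\Big(T|r'|^2+\frac{\|\rho\|^2}T\Big)
&\lesssim(1+t)^\eta\int_0^tT^{\eta+1}|r'+\delta c\rho|^2+\varepsilon^2\lambda^2(t)\int_0^tT^{\eta-1}\\
&\lesssim\varepsilon^2(1+t)^\eta\lambda^2(t).
\end{aligned}
$$

**Step 5: part (b).** Now $u_0\in D(A^2)$ and $w_0\in D(A)$. Apply $A^{1/2}$ to (12), and use the lemma with $(M,\mu)=(L,\delta)$ and

$$h=x^{-\delta}\big(\|N\|+\varepsilon\|u''\|\big).$$

By (11) and (13), $x^{-\delta}\|N\|\lesssim\varepsilon\lambda T^{-1-\sigma}$. Together with (7), this gives $[h]_t\lesssim\varepsilon\lambda(t)$. The term $f=e^{-t/\varepsilon}A^{1/2}w_0$ is bounded as in Step 2. Hence (13) and Step 4 hold with $(A^{1/2}\rho,A^{1/2}r')$ in place of $(\rho,r')$. This proves the bound on $|A\rho|$ and the integral estimate in (b).

It remains to bound $r'$ pointwise. For fixed $m>0$ and $\varepsilon\le1/(2m)$, the inequality $1+t\le(1+s)e^{t-s}$ for $0\le s\le t$ gives

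$$\frac1\varepsilon\int_0^te^{-(t-s)/\varepsilon}(1+s)^{-m}\,ds\le2(1+t)^{-m}. \tag{15}$$

By (12), (11), (7) and the bound on $|A\rho|$,

$$|\varepsilon r''+r'|=|bL\rho+N+\varepsilon u''|\lesssim\varepsilon\lambda T^{-1-\eta/2}.$$

Since $r'(0)=0$, variation of constants and (15) give $|r'|\lesssim\varepsilon\lambda T^{-1-\eta/2}$. This completes the proof. ∎

## 5. Proof of Theorem 2

Here $\kappa=1$ and $\eta/2=1+\alpha$. Fix a small $\varepsilon$; constants may now depend on it. Put

$$y=\langle u_\varepsilon,\phi\rangle,\qquad Y=y+\varepsilon y' .$$

By (10), $y$ and $Y$ are positive and $y\asymp Y\asymp x$. Equation (1) gives

$$Y'=\varepsilon y''+y'=-by=O(T^{-1-\alpha}).$$

So $y'=O(T^{-1-\alpha})$ by variation of constants and (15), and $y'/y=O(T^{-1})$.

By (4), (5) and (13), the components orthogonal to $\phi$ satisfy $\|u-x\phi\|\lesssim x/T$ and $\|u_\varepsilon-y\phi\|\lesssim\lambda x/T$. Pythagoras' theorem then gives

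$$c=x^{2\gamma}\big(1+O(T^{-2})\big),\qquad b=y^{2\gamma}\big(1+O(\lambda^2T^{-2})\big).$$

It follows that $(x^{-2\gamma})'=2\gamma+O(T^{-2})$ and

$$(Y^{-2\gamma})'=2\gamma\,\frac b{y^{2\gamma}}\Big(1+\varepsilon\frac{y'}y\Big)^{-2\gamma-1}=2\gamma-2\gamma(2\gamma+1)\,\varepsilon\,\frac{y'}y+O(\lambda^2T^{-2}).$$

Both error terms are integrable, and $2\gamma\log y=-\log T+O(1)$. Integrating, we obtain

$$x^{-2\gamma}=2\gamma t+O(1),\qquad Y^{-2\gamma}=2\gamma t+(2\gamma+1)\varepsilon\log T+O(1).$$

The mean value theorem for $s\mapsto s^{-\alpha}$ now gives

$$Y-x=-\big(1+o(1)\big)\,\alpha\,(2\gamma t)^{-1-\alpha}(2\gamma+1)\,\varepsilon\log t\qquad(t\to\infty).$$

Finally, $\langle\rho,\phi\rangle=y-x=Y-x+O(T^{-1-\alpha})$. This proves the theorem for $\nu=1$. Undoing the normalization of Section 2 gives the factor $\nu^{-1-1/\gamma}$. ∎
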